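\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\im{\operatorname{Im}}
\newcommand\supp{\operatorname{supp}}
\newcommand\soc{\operatorname{soc}}
\newcommand\GL{\operatorname{GL}}
\newcommand\PP{\operatorname{P}}
\newcommand\Endo{\operatorname{End}}

\begin{document}

\title[Stationary measures in the critical case]{Critical stationary measures on projective spaces: a short proof of semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37H15; Secondary 60B15, 60J05}
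\keywords{Random matrix products, stationary measures, Lyapunov exponents}

\begin{abstract}
Aoun and Sert proved that if an iid random matrix product with finite first moment has the same top Lyapunov exponent on all non-zero invariant subspaces, then each stationary probability measure on the projective space spans a semisimple subspace. We give a short and elementary proof. From a hypothetical counterexample we build a second one which charges a proper subspace, and we conclude by induction on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Consider a probability measure $\mu$ on $\GL(V)$, where $V$ is a non-zero real vector space of finite dimension, and let $\Gamma_\mu$ be the closed semigroup generated by its support. A probability measure $\nu$ on the projective space $\PP(V)$ is \emph{$\mu$-stationary} if $\nu=\int g\nu\,d\mu(g)$. This note concerns the action of $\Gamma_\mu$ on the subspace $V_\nu$ spanned by the support of such a measure.

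We first recall what is known. The use of stationary measures in the theory of random matrix products goes back to Furstenberg--Kesten \cite{FKe} and Furstenberg \cite{F}. For semisimple actions, these measures were classified by Guivarc'h--Raugi \cite{GR07} and Benoist--Quint \cite{BQ}. For general actions, Furstenberg--Kifer \cite{FKi} and Hennion \cite{H} filtered $V$ by growth rates, and Aoun--Sert \cite{AS1} reduced the classification to the quotients of this filtration. On such a quotient there is a single growth rate, a situation called \emph{critical}. After work of Bougerol \cite{B}, Bougerol--Picard \cite{BP} and Benoist--Bru\`ere \cite{BB} on vector spaces, affine spaces and affine Grassmannians, the critical case was settled by Aoun--Sert \cite{AS2}. Our purpose is to give a simpler proof of their theorem.

\medskip

Here are the statements. Fix a Euclidean norm on $V$. The measure $\mu$ has \emph{finite first moment} if $\log\max\{\|g\|,\|g^{-1}\|\}$ is $\mu$-integrable. Assume this, let $b_1,b_2,\ldots$ be independent with law $\mu$, and put
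\[
L_n=b_n\cdots b_1,\qquad R_n=b_1\cdots b_n .
\]
By the Furstenberg--Kesten theorem, each non-zero $\Gamma_\mu$-invariant subspace $W$ has a \emph{top Lyapunov exponent} $\lambda_1(W)\in\R$ such that, almost surely,
\begin{equation}\label{eq.lyap}
\lim_{n\to\infty}\tfrac1n\log\|L_n|_W\|=\lim_{n\to\infty}\tfrac1n\log\|R_n|_W\|=\lambda_1(W).
\end{equation}
We call $\mu$ \emph{critical} if it has finite first moment and $\lambda_1(W)=\lambda_1(V)$ for every such $W$.

\begin{theorem}[Critical case, {\cite[Theorem 1.1]{AS2}}]\label{thm.main}
If $\mu$ is critical and $\nu$ is any $\mu$-stationary probability measure on $\PP(V)$, then $\Gamma_\mu$ acts semisimply on $V_\nu$.
\end{theorem}

As in \cite{AS2}, the general classification follows by combining this theorem with the earlier works above. Call a stationary probability measure \emph{homogeneous} if it is carried by a compact orbit of the Zariski closure of $\Gamma_\mu$ and is the only stationary probability measure on that orbit.

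\begin{corollary}[General classification, {\cite[Theorem 1.3]{AS2}}]\label{cor.general}
If $\mu$ has finite first moment, there are invariant subspaces $V=F_1\supsetneq\cdots\supsetneq F_{k+1}=\{0\}$ with the following property. Every ergodic $\mu$-stationary probability measure on $\PP(V)$ is, for some $i$, the unique stationary lift to $\PP(F_i)\setminus\PP(F_{i+1})$ of a homogeneous measure on $\PP(F_i/F_{i+1})$.
\end{corollary}

Besides \eqref{eq.lyap}, our proof of Theorem \ref{thm.main} quotes only textbook facts: martingale convergence, Wald's identity, the theorems of Poincar\'e, Kac and Birkhoff, the existence of stationary measures on compact spaces, and the theorems of Clifford and Maschke.

\subsection{Outline of the proof}

Let $S$ be the sum of all irreducible invariant subspaces of $V$. We must exclude stationary measures $\nu$ with $\nu(\PP(S))=0$. If such a measure charges a proper subspace, return times give a counterexample in lower dimension (\S\ref{sec.reduction}). Otherwise, let $E_b$ be the random subspace spanned by Furstenberg's limit measure $\nu_b=\lim R_n\nu$. We prove three facts in \S\ref{sec.key}.
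\begin{enumerate}
\item The space $E_b$ is the same for all stationary measures that charge no proper subspace.
\item By criticality, $E_b\cap S\neq\{0\}$ with positive probability.
\item The measure $\nu_b$ determines an inner product on $E_b$, up to scale.
\end{enumerate}
Now take the uniform measure on the lines of $E_b$ orthogonal to $E_b\cap S$, and average it over $b$. This gives a new stationary measure with no mass on $\PP(S)$. By (2), its limit measures do not always span $E_b$. By (1), it charges a proper subspace, and we are back in the first case.

The use of return times, of recurrence to make $E_b$ meet an invariant subspace, and of a complement inside $E_b$ all come from \cite{AS2}. There, the main work is to turn this random complement into an invariant subspace of $V$. That is done by constructing an idempotent in the closure of $\R_{>0}\Gamma_\mu$ and a relatively compact semigroup on its image \cite[Lemma 3.5 and Proposition 3.7]{AS2}, followed by a Zariski-density argument. The new point here is the averaging step, which makes all of this unnecessary. We also prove (2) by comparing $S$ directly with $V$, so that no Jordan--H\"older series or estimates for strongly irreducible products are needed. Algebraic groups and ergodic decompositions play no role. The sources of the classical ingredients are indicated where they appear.

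\section{Reduction to a smaller dimension}\label{sec.reduction}

We begin with notation. Let $\Sigma=\supp\mu$ and let $G$ be the group generated by $\Sigma$. The sets $\Sigma$, $\Gamma_\mu$ and $G$ preserve the same subspaces, which we call \emph{invariant}, or $\mu$-invariant. The \emph{socle} $\soc(\mu)$ is the sum of the irreducible ones. It is non-zero, and an invariant subspace is semisimple exactly when it lies in $\soc(\mu)$. Our probability space is $B=\Sigma^{\N}$, with points $b=(b_1,b_2,\ldots)$, measure $\beta=\mu^{\otimes\N}$ and shift $T$. A probability measure on a projective space $\PP(E)$ is \emph{degenerate} if it gives positive mass to $\PP(U)$ for some subspace $U\subsetneq E$.

The next statement allows us to treat degenerate measures by induction.

\begin{proposition}\label{prop.induce}
Let $\mu$ be critical and let $\nu$ be a degenerate $\mu$-stationary probability measure on $\PP(V)$. There exist a subspace $U\subsetneq V$ with $\nu(\PP(U))>0$ and a critical probability measure $\mu_U$ on $\GL(U)$ such that the normalized restriction of $\nu$ to $\PP(U)$ is $\mu_U$-stationary and $\soc(\mu_U)\subset\soc(\mu)$.
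\end{proposition}

Step (i) below is a well-known argument of Furstenberg, and the subspace $F$ in step (iii) is the one studied in \cite{FKi,H}.

\begin{proof}
(i) \emph{Choice of $U$.} Let $d<\dim V$ be the least dimension of a subspace of positive $\nu$-mass. Distinct subspaces of dimension $d$ meet in a null set, so their masses have sum at most $1$. Those of largest mass thus form a finite non-empty set $\mathcal F$. For $U\in\mathcal F$, the identity
\[
\nu(\PP(U))=\int\nu(\PP(g^{-1}U))\,d\mu(g)
\]
forces $g^{-1}U\in\mathcal F$ for $\mu$-almost every $g$, hence for every $g\in\Sigma$. So $G$ permutes $\mathcal F$. Fix $U\in\mathcal F$.

\smallskip
(ii) \emph{Definition of $\mu_U$.} Put $\tau(b)=\inf\{n\geq1:L_nU=U\}$. The map $(b,x)\mapsto(Tb,b_1x)$ preserves $\beta\otimes\nu$. Almost every $x\in\PP(U)$ lies in no other member of $\mathcal F$, so the first return time to $B\times\PP(U)$ equals $\tau$ almost everywhere on that set. By the theorems of Poincar\'e and Kac, $t:=\int\tau\,d\beta$ is finite and the first return map preserves $\beta\otimes\nu|_{\PP(U)}$. Hence $\nu|_{\PP(U)}$ is stationary for the law $\mu_U$ of $L_\tau|_U$.

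Let $0=\tau_0<\tau_1<\cdots$ be the times $n$ with $L_nU=U$. They cut $b$ into iid blocks, so $L_{\tau_k}|_U$ is the left random product of law $\mu_U$, and $\tau_k/k\to t$ almost surely. The iid variables
\[
Z_k=\sum_{\tau_k<i\leq\tau_{k+1}}\log\max\{\|b_i\|,\|b_i^{-1}\|\}
\]
are integrable by Wald's identity. Thus $\mu_U$ has finite first moment and $Z_k/k\to0$ almost surely.

\smallskip
(iii) \emph{Criticality.} Consider the subspace
\[
F=\{v\in V:\limsup\tfrac1n\log\|L_nv\|<\lambda_1(V)\text{ almost surely}\}.
\]
If $v\in F$, conditioning on $b_1$ gives $gv\in F$ for $\mu$-almost every $g$, hence for every $g\in\Sigma$. So $F$ is invariant. If it were non-zero, applying its definition to a basis would give $\lambda_1(F)<\lambda_1(V)$. Therefore $F=\{0\}$.

Let $X\subset U$ be a non-zero $\mu_U$-invariant subspace, with top exponent $\ell$ for $\mu_U$. By \eqref{eq.lyap}, $\ell\leq t\lambda_1(V)$. For $0\neq v\in X$ and $\tau_k\leq n<\tau_{k+1}$ we have $\log\|L_nv\|\leq\log\|L_{\tau_k}v\|+Z_k$, so $\limsup\frac1n\log\|L_nv\|\leq\ell/t$ almost surely. Since $v\notin F$, we get $\ell=t\lambda_1(V)$. This value does not depend on $X$, so $\mu_U$ is critical.

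\smallskip
(iv) \emph{The socles.} Let $\Omega=\{L_{\tau(b)}(b):\tau(b)<\infty\}$ and let $H<G$ be the group it generates. The permutation of $\mathcal F$ induced by $g\in\Sigma$ is locally constant in $g$, so each set $\{\tau=n\}$ is open in $B$. As $\beta$ has full support, $\supp\mu_U$ is the closure of $\Omega|_U$. Thus $\mu_U$ and $H$ have the same invariant subspaces in $U$.

The index of $H$ in $G$ is finite. Indeed, any product of elements of $\Sigma$ that preserves $U$ lies in $H$, as one sees by cutting it at its returns to $U$. If $g,h$ are products of elements of $\Sigma$ with $gU=hU$, choose $m\geq1$ with $g^mU=U$. Then $g^{-1}h=(g^m)^{-1}(g^{m-1}h)\in H$. These products therefore define finitely many cosets $gH$. Each element of $\Sigma$ maps this finite set of cosets injectively into itself, so the set is $G$-invariant and equals $G/H$.

Let $N\subset H$ be a normal subgroup of finite index in $G$. A semisimple representation stays semisimple on a normal subgroup (Clifford), so $\soc(\mu_U)$ is $N$-semisimple. By normality, so are its $G$-translates, and hence their sum. Averaging $N$-equivariant projections over $G/N$ (Maschke) shows that this sum is $G$-semisimple. It is therefore contained in $\soc(\mu)$.
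\end{proof}

\section{From non-degenerate to degenerate stationary measures}\label{sec.key}

This section is devoted to the following result, which is the main step.

\begin{theorem}\label{thm.key}
Let $\mu$ have finite first moment and let $W$ be a non-zero invariant subspace with $\lambda_1(W)=\lambda_1(V)$. If some $\mu$-stationary probability measure on $\PP(V)$ gives no mass to $\PP(W)$, then some degenerate one gives no mass to $\PP(W)$.
\end{theorem}

\subsection{Limit measures}

The material of this subsection is classical, see \cite{F,GR85,BL}. If $\nu$ is stationary and $\varphi$ is continuous on $\PP(V)$, then $\int\varphi\,d(R_n\nu)$ is a bounded martingale. Hence $R_n\nu$ converges weakly, for almost every $b$, to a probability measure $\nu_b$. These \emph{limit measures} satisfy
\begin{equation}\label{eq.limit}
\nu_b=b_1\nu_{Tb}\quad\text{almost surely},\qquad \nu=\int\nu_b\,d\beta(b).
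\end{equation}
Conversely, suppose that a measurable family of probability measures $(\nu_b)$ and a measure $\nu$ satisfy \eqref{eq.limit}. Then $\nu_b=R_n\nu_{T^nb}$, so $R_n\nu$ is the conditional expectation of $\nu_b$ given $b_1,\ldots,b_n$. Taking $n=1$ shows that $\nu$ is stationary, and letting $n\to\infty$ shows that the $\nu_b$ are its limit measures.

We write $E_b(\nu)$ for the subspace spanned by the support of $\nu_b$.

\begin{lemma}\label{lem.image}
Let $\nu$ be stationary and non-degenerate. For almost every $b$, the measure $\nu_b$ is non-degenerate on $\PP(E_b(\nu))$, and every limit point of $R_n/\|R_n\|$ in $\Endo(V)$ has image $E_b(\nu)$. In particular, $E_b(\nu')=E_b(\nu)$ almost surely for any other non-degenerate stationary measure $\nu'$.
\end{lemma}

\begin{proof}
Fix $b$ such that $R_n\nu\to\nu_b$. Limit points $\pi$ exist and have norm $1$, so $\nu(\PP(\ker\pi))=0$. Dominated convergence along a subsequence gives $\nu_b=\pi\nu$. This measure is carried by $\PP(\im\pi)$. It is non-degenerate there, because a proper subspace of $\im\pi$ has a proper preimage in $V$. Hence $E_b(\nu)=\im\pi$, and $\pi$ does not depend on $\nu$.
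\end{proof}

\subsection{A consequence of the equality of exponents}

The next proof rests on the principle that a cocycle over a probability-preserving system cannot tend to zero subexponentially. It goes back to Kesten \cite{K} and Atkinson \cite{A}, and is used for matrix products in \cite{B,BP}. We include the argument.

\begin{lemma}\label{lem.meet}
Let $\mu$ and $W$ be as in Theorem \ref{thm.key}, and let $\nu$ be stationary and non-degenerate. Then $E_b(\nu)\cap W\neq\{0\}$ with positive probability.
\end{lemma}

\begin{proof}
By compactness, there is a probability measure $\eta$ on $\PP(V^*)$ which is $\mu$-stationary for the right action $f\mapsto fg:=f\circ g$. The map $\theta(b,[f])=(Tb,[fb_1])$ preserves $\beta\otimes\eta$. Set
\[
u_n(b,[f])=\frac{\|R_n|_W\|\,\|f\|}{\|fR_n\|}.
\]
Since $R_{k+n}(b)=R_k(b)R_n(T^kb)$ and $W$ is invariant,
\begin{equation}\label{eq.submult}
u_{k+n}\leq u_k\cdot(u_n\circ\theta^k).
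\end{equation}
Also $u_n\geq\|R_n|_W\|/\|R_n\|$, so \eqref{eq.lyap} and $\lambda_1(W)=\lambda_1(V)$ give
\begin{equation}\label{eq.lower}
\liminf\tfrac1n\log u_n\geq0\quad\text{almost everywhere}.
\end{equation}

Suppose that $E_b(\nu)\cap W=\{0\}$ almost surely, and fix $f\neq0$. As $\nu(\PP(\ker f))=0$, \eqref{eq.limit} shows that $E_b(\nu)\not\subset\ker f$ almost surely. By Lemma \ref{lem.image}, for almost every $b$, all limit points $\pi$ of $R_n/\|R_n\|$ satisfy
\[
\pi(W)\subset E_b(\nu)\cap W=\{0\}\qquad\text{and}\qquad f\pi\neq0 .
\]
Hence $u_n(b,[f])\to0$. By Fubini's theorem, $u_n\to0$ almost everywhere.

We can therefore choose $p\geq1$ such that $Y=\{u_n\leq\frac12\text{ for all }n\geq p\}$ has positive measure. By Birkhoff's theorem for $\theta^p$, the points whose $\theta^p$-orbit visits $Y$ with positive frequency form a set of positive measure. For such a point $y$, let $k_1<k_2<\cdots$ be the positive multiples of $p$ with $\theta^{k_i}y\in Y$, so that $k_i=O(i)$. By \eqref{eq.submult}, $u_{k_{i+1}}(y)\leq\frac12u_{k_i}(y)$ for all $i$. Thus $\liminf\frac1n\log u_n(y)<0$, contrary to \eqref{eq.lower}.
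\end{proof}

\subsection{The inner product attached to a non-degenerate measure}

The following construction is Tyler's estimator of scatter \cite{T}; for the approach by convexity see \cite{AMR}. It makes explicit Furstenberg's observation that a non-degenerate measure has a compact stabilizer in the projective group. For related invariant conformal structures in the strongly irreducible setting, see \cite{EM}.

\begin{lemma}\label{lem.tyler}
To every non-degenerate probability measure $m$ on a real projective space $\PP(E)$ one can attach a positive definite quadratic form $q_m$ on $E$, defined up to a positive factor, so that every linear isomorphism $g:E\to E'$ is a similarity from $q_m$ to $q_{gm}$. For fixed $E$, the map $m\mapsto q_m$ is Borel.
\end{lemma}

\begin{proof}
Let $r=\dim E$ and choose a Euclidean norm on $E$. For a positive definite form $q$, put
\[
\Phi_m(q)=\int\log\frac{q(x)}{\|x\|^2}\,dm([x])-\frac1r\log\det q,
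\]
the determinant being taken in an orthonormal basis. This function is continuous and invariant under scaling of $q$. Changing the norm only adds a constant to it. We show that it has a unique minimizer $q_m$ up to scale. Equivariance follows, since transporting $m$, $q$ and the norm by $g$ does not change the formula.

\emph{Existence.} Let $Q$ be the set of positive definite forms with largest eigenvalue $1$. Suppose that $q_n\in Q$ converges to a singular form $q_\infty$, necessarily non-zero. The least eigenvalue $\varepsilon_n$ of $q_n$ tends to $0$, and $\det q_n\leq\varepsilon_n$, so
\[
\frac{\Phi_m(q_n)}{|\log\varepsilon_n|}\geq\frac1r+\int\frac{\log(q_n(x)/\|x\|^2)}{|\log\varepsilon_n|}\,dm([x]).
\]
The integrand lies in $[-1,0]$ and tends to $0$ outside the null set $\PP(\ker q_\infty)$. Hence $\Phi_m(q_n)\to+\infty$. A minimizing sequence in $Q$ therefore has a limit point in $Q$, which is a minimizer.

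\emph{Uniqueness.} Two non-proportional positive definite forms can be written, in a suitable basis, as the members $s=0$ and $s=1$ of a family $q^s(x)=\sum_i e^{sa_i}x_i^2$, with the $a_i$ not all equal. The function $s\mapsto\log\det q^s$ is affine. The function $s\mapsto\log q^s(x)$ is strictly convex when all $x_i$ are non-zero, which is the case $m$-almost everywhere. So $s\mapsto\Phi_m(q^s)$ is strictly convex, and the two forms cannot both be minimizers.

\emph{Measurability.} Normalize $q_m$ to lie in $Q$. For compact $K\subset Q$, we have $q_m\in K$ if and only if $\inf_K\Phi_m=\inf_Q\Phi_m$. Both sides are upper semicontinuous in $m$, hence Borel.
\end{proof}

\subsection{Proof of Theorem \ref{thm.key}}

Let $\nu$ be stationary with $\nu(\PP(W))=0$. We may assume that $\nu$ is non-degenerate. Write $E_b=E_b(\nu)$. By Lemmas \ref{lem.image} and \ref{lem.tyler}, for almost every $b$ the space $E_b$ carries the form $q_{\nu_b}$. Consider the orthogonal decomposition
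\[
E_b=(E_b\cap W)\oplus E'_b
\]
with respect to this form. By \eqref{eq.limit}, $\nu_b(\PP(W))=0$ almost surely, so $E'_b\neq\{0\}$. Let $\nu'_b$ be the probability measure on $\PP(E'_b)$ invariant under the orthogonal group of $q_{\nu_b}|_{E'_b}$. It does not depend on the scale of the form. It depends measurably on $b$, by Lemma \ref{lem.tyler} applied in a measurable basis of $E_b$.

The map $b_1:E_{Tb}\to E_b$ sends $\nu_{Tb}$ to $\nu_b$, so it is a similarity. It also sends $E_{Tb}\cap W$ onto $E_b\cap W$. Hence $b_1E'_{Tb}=E'_b$ and $b_1\nu'_{Tb}=\nu'_b$ almost surely. By the converse stated after \eqref{eq.limit}, the measure
\[
\nu'=\int\nu'_b\,d\beta(b)
\]
is stationary and $E_b(\nu')=E'_b$ almost surely. It gives no mass to $\PP(W)$, because $E'_b\cap W=\{0\}$. By Lemma \ref{lem.meet}, $E_b(\nu')\neq E_b(\nu)$ with positive probability. By Lemma \ref{lem.image}, $\nu'$ is degenerate. \qed

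\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm.main}}

Let $S=\soc(\mu)$. By stationarity, $\Sigma$ maps $\supp\nu$ into itself, so $V_\nu$ is invariant. It thus suffices to show that $\nu(\PP(S))=1$. We prove this for all critical $\mu$ and all stationary $\nu$ by induction on $\dim V$. If $\dim V=1$, then $S=V$.

Suppose that $\nu(\PP(S))<1$. The normalized restriction of $\nu$ to the $G$-invariant set $\PP(V)\setminus\PP(S)$ is stationary, and $\lambda_1(S)=\lambda_1(V)$ by criticality. Theorem \ref{thm.key} then gives a degenerate stationary probability measure $\nu'$ with $\nu'(\PP(S))=0$. Apply Proposition \ref{prop.induce} to $\nu'$ to obtain $U$ and $\mu_U$. By the induction hypothesis, $\nu'|_{\PP(U)}$ is carried by $\PP(\soc(\mu_U))\subset\PP(S)$. Hence $\nu'(\PP(S))\geq\nu'(\PP(U))>0$, a contradiction. \qed

\begin{remark}
The same proof applies to complex vector spaces, with Hermitian forms in Lemma \ref{lem.tyler} and unitary groups in place of orthogonal groups.
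\end{remark}

\subsection{Proof of Corollary \ref{cor.general}}

This deduction is that of \cite{AS2}. It uses three earlier results, none of which was needed above.
\begin{itemize}
\item[(a)] Put $F_1=V$ and let $F_{i+1}$ be the largest invariant subspace of $F_i$ with top exponent less than $\lambda_1(F_i)$, where $\lambda_1(\{0\})=-\infty$. Then the measure induced by $\mu$ on each $\GL(F_i/F_{i+1})$ is critical \cite{FKi,H}.
\item[(b)] Every ergodic stationary probability measure on $\PP(V)$ is, for some $i$, the unique stationary lift to $\PP(F_i)\setminus\PP(F_{i+1})$ of an ergodic stationary probability measure $\overline\nu$ on $\PP(F_i/F_{i+1})$ \cite[Corollary 1.3]{AS1}.
\item[(c)] For a semisimple action, every ergodic stationary probability measure on the projective space is homogeneous \cite{GR07}, \cite[Theorem 1.7]{BQ}.
\end{itemize}
By (a) and Theorem \ref{thm.main}, the support of the measure $\overline\nu$ in (b) spans a semisimple subspace of $F_i/F_{i+1}$. Applying (c) to this subspace shows that $\overline\nu$ is homogeneous. \qed

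\end{document}
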